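\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{proposition}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\k{\mathbf{k}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\CC{\mathcal{C}}
\def\K{\mathcal{K}}
\def\X{\mathcal{X}}
\def\d{\partial}
\def\ring{\Z[\lambda^{\pm 1},\mu^{\pm 1}]}
\def\Sym{\operatorname{Sym}}
\def\Aug{\operatorname{Aug}}
\def\pr#1#2{\langle #1,#2\rangle}
\def\inn{\mathrm{in}}
\def\out{\mathrm{out}}

\begin{document}

\title[Commutative knot contact homology]{Commutative Knot Contact Homology Is Not a Complete Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct arbitrarily large families of knots, distinct even up to mirroring and orientation, whose commutative cord algebras are isomorphic over $\mathbb{Z}[\lambda^{\pm 1},\mu^{\pm 1}]$ and whose commutative framed knot DGAs are rationally quasi-isomorphic. One such pair consists of a ribbon knot and a knot which is not slice. The proof rests on a connect sum formula which holds in all degrees. We also show that inverting one summand of a connect sum never changes its augmentation numbers, which answers a question of Ng.
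\end{abstract}

\maketitle

%*********************************************************************
\section{Introduction}

In \cite{Ng}, Ng associated to an oriented knot in $S^3$ a differential graded algebra over $\ring$, the framed knot DGA, whose degree $0$ homology is the cord algebra. He showed that the invariant determines the Alexander polynomial, detects the unknot, and separates some pairs of mutants. He also raised two questions about its strength. Could the cord algebra be a complete knot invariant \cite[\S 1]{Ng}? Can two different knots have the same augmentation numbers over every field $\Z_p$ \cite[\S 5.1]{Ng}?

All of the applications in \cite{Ng} factor through the commutative quotient of the DGA. This quotient is also the source of the augmentation variety, and Webster and Zaimi \cite{WZ} have identified its three-variable version, in degree $0$, with the classical limit of a HOMFLYPT skein module. In this paper we show that the commutative form of the framed invariant is not complete, and we settle the second question.

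The evidence since \cite{Ng} has favored completeness. Shende \cite{She} proved that the conormal torus determines the knot, and Ekholm, Ng, and Shende \cite{ENS} proved the same for an enhancement of knot contact homology. The version of the cord algebra in which $\lambda,\mu$ do not commute with cords was related to the group ring of the knot group in \cite{CELN}, and it detects torus knots, cables, and composite knots \cite{GL}. To our knowledge, the only information previously known to be lost by the commutative framed theory is the orientation of the whole knot \cite[\S 4.1]{Ng}.

Let $J$ be the knot $8_{17}$, and write $-J$ for its inverse. Our main result, Theorem~\ref{thm:main}, is that for every knot $K$ the connect sums $J\# K$ and $(-J)\# K$ have isomorphic commutative cord algebras and rationally quasi-isomorphic commutative DGAs. Since $J$ is not invertible, this gives arbitrarily many distinct unoriented knots with the same invariant. For augmentation numbers no special choice of knot is needed: by Theorem~\ref{thm:aug}, the knots $K_1\# K_2$ and $(-K_1)\# K_2$ have the same augmentation numbers over every finite field.

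The proof uses long knots. A long knot has a cord algebra $C$ and two $C$-modules $X,X'$, which are exchanged by inversion. They are reduced, commutative analogues of the cord modules of \cite{ENS}. We show that the commutative cord algebra of $K_1\# K_2$ is a symmetric algebra on
\[
(X_1'\otimes X_2)\oplus(X_2'\otimes X_1),
\]
and that a similar formula holds for the full DGA. These formulas refine the connect sum results for augmentation varieties in \cite[\S 5.2]{Ng} and for augmentation rank in \cite{Cor}; for general gluing constructions, see \cite{Asp,BEY}. The modules $X$ and $X'$ are presented by a square matrix and its transpose, and this suffices for counting augmentations. To get an isomorphism of algebras we need $X\cong X'$, and we prove this for $8_{17}$ by showing that $X$ is cyclic. The choice of $8_{17}$ was suggested by Cornwell's result \cite{Cor} that its complex augmentations with $\mu\neq -1$ have rank at most $2$, although its bridge number is $3$.

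Our results do not decide whether the noncommutative cord algebra of \cite{Ng} is complete. We show only that, for $\mu\neq -1$, counting its representations over finite fields in any dimension also fails to separate our examples. The examples are all composite, and the question for prime knots remains open. We do not treat the three-variable theory.

The paper is arranged as follows. Section~\ref{sec:inv} puts the invariant in a convenient form and states the main results. Section~\ref{sec:long} studies long knots, including $8_{17}$. The connect sum formulas are established in Section~\ref{sec:sum}, and the main results are deduced from them in Section~\ref{sec:proofs}.

There is also a consequence in contact geometry. The framed knot DGA computes the Legendrian contact homology of the conormal torus in $ST^*\R^3$ \cite{EENS}, and knots with Legendrian isotopic conormal tori agree up to mirroring and orientation \cite{She,ENS}. We therefore obtain arbitrarily many pairwise nonisotopic conormal tori whose commutative Legendrian DGAs over $\Q[H_1(T^2)]$ are quasi-isomorphic.

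%*********************************************************************
\section{The Invariant and the Main Results}
\label{sec:inv}

We write $R=\ring$ and $t=-\mu$, with $\lambda,\mu$ as in \cite{Ng}. We describe the framed knot DGA by means of vectors on which meridians act by pseudoreflections. In degree $0$ this point of view appears in \cite{Cor}. The resulting DGA of a knot diagram is a variant of the one in \cite[\S 2.4]{Ng}. The comparison with the braid definition is stated there without proof, so we prove the version that we need.

\subsection{The DGA of a presentation}

A \textit{presentation} $P$ consists of a finite set of \textit{arcs} and a finite set of \textit{relations}. A \textit{word} is a unit of $R$ times a product of symbols $m_j^{\pm1}$, where $j$ ranges over arcs. A relation is a triple $r=(k,g,i)$, where $k,i$ are arcs and $g$ is a word; it should be read as ``$k=g\cdot i$''. Different relations are required to have different first entries.

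Let $\A=\A(P)$ be the free graded-commutative $R$-algebra on generators $a_{ij}$ ($i\neq j$) of degree $0$, $b_{rj},c_{jr}$ of degree $1$, and $d_{rs},e_r$ of degree $2$, where $i,j$ are arcs and $r,s$ are relations. Set $a_{ii}=1-t$. Let $V$ be the free right $\A$-module on symbols $u_i$ of degree $0$ and $\rho_r$ of degree $1$, and let $V'$ be the free left $\A$-module on symbols $v_i$ of degree $0$ and $\rho_r'$ of degree $1$. Define a bilinear pairing $V'\times V\to\A$ by
\[
\pr{v_i}{u_j}=a_{ij},\qquad \pr{\rho_r'}{u_j}=b_{rj},\qquad
\pr{v_j}{\rho_r}=c_{jr},\qquad \pr{\rho_r'}{\rho_s}=d_{rs}.
\]
For $x\in V$ and $y\in V'$, set
\[
m_jx=x-u_j\pr{v_j}{x},\qquad ym_j=y-\pr{y}{u_j}v_j.
\]
These operators are invertible, with $m_j^{-1}x=x+t^{-1}u_j\pr{v_j}{x}$, and $m_ju_j=tu_j$. Thus words act on $V$ and $V'$, and $\pr{yg}{x}=\pr{y}{gx}$.

The differential vanishes in degree $0$. For $r=(k,g,i)$ we put
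\begin{equation}\label{eq:diff}
\d\rho_r=u_k-gu_i,\qquad \d\rho_r'=v_k-v_ig^{-1},\qquad
\d e_r=\pr{\rho_r'}{u_k}+\pr{v_ig^{-1}}{\rho_r},
\end{equation}
and we define $\d$ on the other generators by the rule
\[
\d\pr{y}{x}=\pr{\d y}{x}+(-1)^{|y|}\pr{y}{\d x}.
\]
Then $\d^2e_r=a_{kk}-a_{ii}=0$, so $\A$ is a DGA. Words act on $V$ and $V'$ by chain automorphisms.

Call a map of DGAs over $R$ an \textit{equivalence} if it is an isomorphism on $H_0$ and becomes a quasi-isomorphism after tensoring with $\Q$. Two DGAs are \textit{equivalent} if they are joined by a zigzag of equivalences.

\begin{lemma}\label{lem:elim}
Let $r=(k,g,i)$ be a relation of $P$ such that $i\neq k$ and $m_k$ does not occur in $g$. Form $P^\circ$ by deleting $k$ and $r$, replacing $m_k$ by $gm_ig^{-1}$ in all words, and replacing each relation $(k',g',k)$ by $(k',g'g,i)$. Then $\A(P)$ and $\A(P^\circ)$ are equivalent.
\end{lemma}

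\begin{proof}
Substitute $u_k\mapsto gu_i$, $v_k\mapsto v_ig^{-1}$, and $\rho_r,\rho_r'\mapsto 0$ inside every pairing, send $e_r$ to $0$, and fix the other $e_s$. Since $\pr{v_ig^{-1}}{gu_i}=1-t$, this defines a surjection $p:\A(P)\to\A(P^\circ)$. The substitution turns $m_k$ into $gm_ig^{-1}$, so $p$ is a chain map by \eqref{eq:diff}.

Call a generator old if it involves neither $k$ nor $r$. Let $Z$ be the list
\[
b_{rj},\quad c_{jr},\quad e_r,\quad d_{rr},\quad d_{rs},\quad d_{sr}\qquad(j\neq k,\ s\neq r).
\]
The differentials of these elements are respectively
\[
a_{kj},\quad a_{jk},\quad b_{rk},\quad c_{kr},\quad c_{ks},\quad -b_{sk},
\]
plus expressions in old generators, elements of $Z$, and earlier members of the second list. Hence $\A(P)$ is freely generated by the old generators, $Z$, and $\d Z$, and $p$ is the quotient by $Z$ and $\d Z$. In particular $p$ is an isomorphism on $H_0$. Now $\A(P)$ is semifree over the subalgebra generated by $Z$ and $\d Z$, and after tensoring with $\Q$ this subalgebra is quasi-isomorphic to $R\otimes\Q$. So $p\otimes\Q$ is a quasi-isomorphism.
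\end{proof}

\subsection{Knot diagrams}

Consider an oriented knot diagram on $S^2$ with a base point and possibly some other marked points. Cut it into arcs at these points and at the undercrossings. At each cut, with incoming arc $i$ and outgoing arc $k$, impose the relation $(k,g,i)$, where
\[
g=\begin{cases}
(t^{-1}m_j)^{\epsilon} & \text{at a crossing of sign $\epsilon$ with overarc $j$,}\\
\lambda^{-1} & \text{at the base point,}\\
1 & \text{at any other marked point.}
\end{cases}
\]
This is the presentation of the diagram.

The \textit{commutative framed knot DGA} and the \textit{commutative cord algebra} are the graded-commutative quotients of the framed knot DGA and the cord algebra, for the $0$ framing \cite[\S 4.1]{Ng}.

\begin{proposition}\label{prop:diagram}
If $P$ is the presentation of a diagram of $K$, then $\A(P)$ is equivalent to the commutative framed knot DGA of $K$. In particular, $H_0(\A(P))$ is the commutative cord algebra of $K$.
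\end{proposition}

\begin{proof}
By Lemma~\ref{lem:elim}, marked points other than the base point may be added or removed. Rescaling $(u_i,v_i)$ to $(\gamma u_i,\gamma^{-1}v_i)$, for a unit $\gamma\in R$, does not change $m_i$. Thus the scalar factors in the relations, and hence the base point, may be moved along the knot. A Reidemeister II move creates two relations $(k,g,i)$ and $(k',g^{-1},k)$, and eliminating $k$ leaves $(k',1,i)$, which is a marked point. By Vogel's theorem \cite{Vog}, Reidemeister II moves turn any knot diagram on $S^2$ into a closed braid. So we may assume that the diagram is the closure of a braid $\beta$.

Draw $\beta$ running downward, with strand $k$ passing over in $\sigma_k$. This is a negative crossing, in agreement with \cite[\S 2.3]{Ng}. Mark the top of each strand, with the base point on the first, and use Lemma~\ref{lem:elim} to eliminate the crossings from top to bottom. There remain one arc and one relation for each strand.

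Now identify the matrix $A$ of \cite[Def.~2.6]{Ng} with $-(\pr{v_i}{u_j})$. The definitions there then say that $\Phi^R_{\sigma_k}$ and $\Phi^L_{\sigma_k}$ act on the row $u=(u_i)$ and the column $v=(v_i)$ by
\[
(u_k,u_{k+1})\mapsto(-m_k^{-1}u_{k+1},\,u_k),\qquad
(v_k,v_{k+1})\mapsto(-v_{k+1}m_k,\,v_k),
\]
and that $-\phi_{\sigma_k}(A)$ is the matrix of pairings of the new vectors. This is our crossing rule, apart from a factor of $\mu$. After these factors are moved to the base point, \eqref{eq:diff} becomes
\[
\d\rho=u\,(1-\Phi^R_\beta\Lambda^{-1}),\qquad \d\rho'=(1-\Lambda\Phi^L_\beta)\,v,
\]
where $\Lambda=\operatorname{diag}(\lambda\mu^{-w},1,\dots,1)$ and $w$ is the exponent sum of $\beta$. Identifying the generators $B,C,D,e_i$ of \cite[Def.~2.6]{Ng} with $-b,-c,d,-e_i$ now matches the two differentials. The last assertion follows from \cite[Thm.~2.10]{Ng}.
\end{proof}

Our formulas respect the order of multiplication. If we use tensor algebras in place of graded-commutative algebras, the same proofs show that $H_0$ is the noncommutative cord algebra of \cite{Ng}. We use this only in Section~\ref{ssec:aug}.

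\subsection{Statement of results}

Let $J$ be the closure of the braid
\begin{equation}\label{eq:braid}
\sigma_1^2\,\sigma_2^{-1}\sigma_1\,\sigma_2^{-1}\sigma_1\,\sigma_2^{-2}\in B_3.
\end{equation}
This is the prime knot $8_{17}$. Its mirror is $-J$, and $J\neq -J$ by \cite{Kaw}.

\begin{theorem}\label{thm:main}
Let $K$ be any oriented knot.
\begin{enumerate}
\item The commutative cord algebras of $J\# K$ and $(-J)\# K$ are isomorphic as algebras over $\ring$.
\item The commutative framed knot DGAs of $J\# K$ and $(-J)\# K$, tensored with $\Q$, are quasi-isomorphic as DGAs over $\Q[\lambda^{\pm1},\mu^{\pm1}]$.
\end{enumerate}
\end{theorem}

\begin{corollary}
For every $N$ there are $N$ knots, pairwise distinct up to mirroring and inversion, which share both invariants in Theorem~\ref{thm:main}. These invariants also fail to determine whether a knot is slice.
\end{corollary}

\begin{proof}
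For $0\leq j<N$, take the connect sum of $j$ copies of $J$ and $2N-j$ copies of $-J$. Mirroring and inversion both exchange $j$ and $2N-j$, so these knots are distinct by the uniqueness of oriented prime decompositions \cite{Sch}. Theorem~\ref{thm:main} applies to each consecutive pair.

Since $J$ is the inverse of its mirror, $J\# J$ is ribbon. Kirk and Livingston \cite{KL} proved that $J$ is not concordant to $-J$, and so $(-J)\# J$ is not slice.
\end{proof}

For a finite field $\k$ and $\lambda_0,\mu_0\in\k^*$, let $\Aug_r(K,\k,\lambda_0,\mu_0)$ be the number of ring homomorphisms from the noncommutative cord algebra of $K$ to the $r\times r$ matrices over $\k$ which send $\lambda,\mu$ to the scalars $\lambda_0,\mu_0$. The numbers $\Aug_1$ are the augmentation numbers of \cite[\S 5.1]{Ng}.

\begin{theorem}\label{thm:aug}
For any oriented knots $K_1,K_2$ and any finite field $\k$,
\[
\Aug_r(K_1\# K_2,\k,\lambda_0,\mu_0)=\Aug_r((-K_1)\# K_2,\k,\lambda_0,\mu_0)
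\]
whenever $r=1$ or $\mu_0\neq -1$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:proofs}.

%*********************************************************************
\section{Properties of Long Knots}
\label{sec:long}

\subsection{Cord modules}

Let $D$ be a diagram of a long knot, with $n$ crossings and with arcs $0,\dots,n$ in order. Its crossing relations do not involve $\lambda$, so they define a DGA $\CC$ over $S=\Z[t^{\pm1}]$, with modules $V$ and $V'$. Write
\[
C=H_0(\CC),\qquad U=H_0(V),\qquad U'=H_0(V').
\]
The pairing descends to $U'\times U\to C$. On $U$ and $U'$, a relation $(k,g,i)$ gives $m_k=gm_ig^{-1}$. These are the Wirtinger relations, so the knot group acts on both modules. The two end arcs have the same meridian in the knot group, and hence $m_0=m_n$ on $U$ and $U'$.

Let $I\subset C$ be the ideal generated by all $a_{ij}$, including $a_{ii}=1-t$. Any two of the vectors $u_i\in U$ differ by the action of a word, as do any two of the $v_i\in U'$. Therefore
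\begin{equation}\label{eq:ideal}
I=\pr{U'}{u_i}=\pr{v_i}{U}\qquad\text{for every arc $i$.}
\end{equation}

\begin{lemma}\label{lem:split}
The vectors $u_0$ and $v_0$ generate free direct summands of rank one in $U$ and $U'$. There is a unit $\ell\in C$ such that $u_n=\ell u_0$ and $v_n=\ell^{-1}v_0$.
\end{lemma}

\begin{proof}
The modules are finitely presented, and $\ell$ is unique if it exists, so we may localize at a prime $\mathfrak p$ of $C$.

Suppose first that $I\not\subset\mathfrak p$. By \eqref{eq:ideal} there is a functional taking the value $1$ on $u_0$, and likewise for $v_0$. This gives the first claim. There is also an $x\in U$ with $\pr{v_n}{x}=1$, and the equation $m_nx=m_0x$ gives $u_n=\ell u_0$ with $\ell=\pr{v_0}{x}$. In the same way $v_n=\ell'v_0$ for some $\ell'$, and pairing with $x$ gives $\ell'\ell=1$.

Suppose next that $I\subset\mathfrak p$. Modulo $\mathfrak p$, the relations of $U$ are $u_k-u_{k-1}$. Together with $u_0$ they form a basis of the free module on the arcs, so $U$ is free on $u_0$. Each $u_j$ then generates $U$, and so $m_j$ acts as $t$. The crossing relations now give $u_n=u_0$. The same argument applies to $U'$.
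\end{proof}

Define two-term complexes of free $C$-modules, and their cokernels, by
\begin{align*}
\overline V&=(V\otimes_{\CC}C)/Cu_0, & X&=H_0(\overline V)=U/Cu_0,\\
\overline V'&=(C\otimes_{\CC}V')/Cv_0, & X'&=H_0(\overline V')=U'/Cv_0.
\end{align*}
By Lemma~\ref{lem:split}, $U\cong C\oplus X$ and $U'\cong C\oplus X'$.

\subsection{Inversion}

Let $-D$ be $D$ with its orientation reversed, keeping the names of the arcs.

\begin{lemma}\label{lem:inverse}
There is an isomorphism between the DGAs of $-D$ and $D$ which exchanges $V$ with $V'$ and $u_i$ with $v_i$, and which transposes the pairing. It preserves $I$ and $\ell$, and it exchanges $X$ with $X'$.
\end{lemma}

\begin{proof}
The signs of the crossings are unchanged, so each relation $r=(k,g,i)$ of $D$ becomes the relation $(i,g,k)$ of $-D$. The vectors $v_i$ and $-\rho_r'g$ form a basis of $V'$, and the vectors $u_i$ and $-g^{-1}\rho_r$ form a basis of $V$. The pairings of these basis vectors, other than the $a_{ii}$, together with the elements $-e_r$, freely generate $\CC$. We have
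\begin{gather*}
\d(-\rho_r'g)=v_i-v_kg,\qquad \d(-g^{-1}\rho_r)=u_i-g^{-1}u_k,\\
\d(-e_r)=\pr{v_i}{-g^{-1}\rho_r}+\pr{-\rho_r'g}{g^{-1}u_k}.
\end{gather*}
This is \eqref{eq:diff} for $-D$, with the two modules exchanged and with the pairing $(x,y)\mapsto(-1)^{|x||y|}\pr{y}{x}$. Finally, $-D$ runs from arc $n$ to arc $0$, and $v_0=\ell v_n$, so $\ell$ is preserved.
\end{proof}

\subsection{Duality}

Call $D$ \textit{braided} if it is obtained by closing all strands of a braid except the last. Every long knot has such a diagram. For a square matrix $Y$ over $C$, let $[Y]$ be the complex of free modules in degrees $1$ and $0$ with differential $Y$. The next result is an analogue of the unitarity of the Burau representation \cite{Squ}.

\begin{lemma}\label{lem:dual}
If $D$ is braided, then there is a square matrix $Y$ over $C$ such that $\overline V$ and $\overline V'$ are homotopy equivalent to $[Y]$ and $[Y^T]$, respectively.
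\end{lemma}

\begin{proof}
Suppose that the braid has $s$ strands. Let $E,E'$ be free $C$-modules with bases $x_1,\dots,x_s$ and $y_1,\dots,y_s$. Map these bases to the vectors of $U$ and $U'$ which label the tops of the strands, and pull back the pairing. Let $M_i$ be the operator defined by $(x_i,y_i)$ in the same way that $m_i$ is defined by $(u_i,v_i)$. Applying the crossing rule down the braid gives bases of $E,E'$ at each level; denote those at the bottom by $\hat x_i,\hat y_i$. Cancelling the crossing relations shows that $V\otimes C$ is homotopy equivalent to the complex with generators $x_i$ and relations $\hat x_i-x_i$ for $i<s$. The same holds for $V'$.

We claim that the tensor
\[
\theta=\sum_{i=1}^s x_i\otimes y_iM_{i-1}\cdots M_1\in E\otimes E'
\]
is given by the same formula at every level. Scalar factors cancel in each term, and $\sigma_k$ preserves the product $M_{k+1}M_k$. So the claim reduces to the identity
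\[
x_1\otimes y_1+x_2\otimes y_2M_1
=M_1^{-1}x_2\otimes y_2M_1+x_1\otimes y_1M_1^{-1}M_2M_1.
\]
With $a=\pr{y_1}{x_2}$, this follows from $M_1^{-1}x_2=x_2+t^{-1}x_1a$ and $y_1M_1^{-1}M_2M_1=y_1-t^{-1}a\,y_2M_1$.

Put $w=\hat y_s\hat M_{s-1}\cdots\hat M_1$, and project $\theta$ to $(E/x_s)\otimes(E'/w)$. From now on let $x,\hat x$ be the rows, and $y,\hat y$ the columns, formed by the vectors of index less than $s$. Then $x$ and $\hat y$ are bases of the two quotients. The last term of $\theta$ vanishes in both the top and the bottom expression, and we obtain
\[
x\otimes Ty=\hat x\otimes T\hat y
\]
for a unitriangular matrix $T$. The same $T$ occurs on both sides, because its entries are polynomials in the elements $\pr{y_i}{x_j}=\pr{\hat y_i}{\hat x_j}$ with $i,j<s$. Write $\hat x=x(1+Y)$ and $y=(1+Y')\hat y$. Then
\begin{equation}\label{eq:conj}
Y'=T^{-1}YT.
\end{equation}

Since $x_s$ maps to $u_0$, we have $\overline V\simeq[Y]$. Similarly $[(Y')^T]$ is homotopy equivalent to the cone of the map $C\to C\otimes V'$ given by $w$. The vector $w$ is homologous to $v_0$ times a word and a unit, and words act by chain automorphisms. Hence this cone is homotopy equivalent to $\overline V'$, and \eqref{eq:conj} completes the proof.
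\end{proof}

\subsection{The knot $8_{17}$}

\begin{proposition}\label{prop:817}
For the braided diagram of $J$ given by \eqref{eq:braid}, the module $X$ is cyclic, and $\overline V$ and $\overline V'$ are homotopy equivalent. In particular $X\cong X'$.
\end{proposition}

\begin{proof}
From top to bottom, the triples of arcs at the nine levels of the braid are
\begin{gather*}
(5,2,0),\quad(3,5,0),\quad(6,3,0),\quad(6,0,4),\quad(1,6,4),\\
(1,4,7),\quad(5,1,7),\quad(5,7,2),\quad(5,2,8).
\end{gather*}
We show that $u_0$ and $u_6$ generate $U$. By Nakayama's lemma it suffices to show that they span $W=U\otimes\k$ for every residue field $\k$ of $C$.

On $W$, put $n_i=m_i^{-1}$. Then $n_ix=x-\psi_i(x)u_i$, where $\psi_i=-t^{-1}\pr{v_i}{\cdot\,}$, and $\psi_i(u_i)=1-t^{-1}$. Write $\sim$ for equality up to a nonzero scalar. The crossing relations give
\begin{align*}
u_1&\sim n_6u_0, & u_2&\sim n_7^{-1}u_1, & u_3&\sim n_5u_2, & u_4&\sim n_0^{-1}u_3,\\
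u_5&\sim n_1u_4, & u_6&\sim n_3u_5, & u_7&\sim n_4^{-1}u_6, & u_8&\sim n_2^{-1}u_7.
\end{align*}
In each case, if the exact relation is $u_k=gu_i$, then $\psi_k=\psi_ig^{-1}$. By Lemma~\ref{lem:split}, $u_8\sim u_0\neq 0$. Each of the nine triples spans $W$.

\medskip
\noindent\textsc{Step 1: $\dim W\leq 2$.}
Suppose instead that every triple is a basis. The vectors $u_0,u_2,u_7,u_1$ lie in a plane $\Pi$. The vectors $u_5,u_2,u_3,u_6$ lie in a second plane, which meets $\Pi$ in the line through $u_2$.

If $\psi_6(u_0)=0$, then $u_1\sim u_0$. It follows that $u_5\sim n_1n_0^{-1}u_3$ lies in the span of $u_0$ and $u_3$, although $(3,5,0)$ is a basis. So $\psi_6(u_0)\neq 0$. Since $u_1\sim u_0-\psi_6(u_0)u_6$, we get $u_6\in\Pi$, and therefore $u_6\sim u_2$.

Next, $u_7\sim u_6+\gamma u_4$ for some scalar $\gamma$. Here $u_6,u_7\in\Pi$, while $u_4\notin\Pi$ because $(1,4,7)$ is a basis. Thus $\gamma=0$ and $u_7\sim u_2$. This is impossible, since $(5,7,2)$ is a basis.

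\medskip
\noindent\textsc{Step 2: if $u_6\sim u_0$, then $\dim W=1$.}
Let $L$ be the line through $u_0$, and suppose that $u_6\in L$ but $W\neq L$. Then $u_3\notin L$, since $(6,3,0)$ spans. Also $u_1\in L$, so $N=n_1n_0^{-1}$ is the identity on both $L$ and $W/L$. After rescaling the pair $(u_5,\psi_5)$, we have $u_5=Nu_3$ and $\psi_5=\psi_3N^{-1}$. Thus
\[
u_5-u_3\in L,\qquad \psi_5|_L=\psi_3|_L.
\]
Since $u_6\sim u_5-\psi_3(u_5)u_3$ lies in $L$, we must have $\psi_3(u_5)=1$. Then $\psi_3(u_5-u_3)=t^{-1}$, and so $\psi_3|_L\neq 0$.

Now $\psi_2\sim\psi_3n_5=\psi_3-\psi_5$ vanishes on $L$, so $u_7\sim n_2u_8$ lies in $L$. As $n_4u_7\sim u_6$, the operator $n_4$ preserves $L$. On the other hand, $u_4\sim n_0^{-1}u_3$ is not in $L$, and $\psi_4\sim\psi_3n_0$ is nonzero on $L$. Hence $n_4$ does not preserve $L$, a contradiction.

\medskip
The two steps show that $u_0,u_6$ span $W$, so $X$ is cyclic. Take $Y$ as in Lemma~\ref{lem:dual}; it is a $2\times2$ matrix. Let $\xi\in C^2$ lift a generator of its cokernel $X$, and let $Q$ be the kernel of the surjection $(Y,-\xi):C^2\oplus C\to C^2$. Then $[Y]$ is homotopy equivalent to the complex given by the projection $Q\to C$. The module $Q$ is stably free of rank one, and hence free. So $[Y]\simeq[f]$ for a single element $f\in C$. Dualizing gives $[Y^T]\simeq[f]$ as well, and the proposition follows from Lemma~\ref{lem:dual}.
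\end{proof}

%*********************************************************************
\section{Connect Sums}
\label{sec:sum}

Let $D_1,D_2$ be long diagrams of $K_1,K_2$. In this section the subscripts $1,2$ on $\CC,C,V,U,X,I,\ell$ refer to these diagrams. Place $D_2$ after $D_1$ and close up through the base point. This gives a diagram of $K_1\# K_2$, with DGA $\A$.

The last arc of $D_1$ is the first arc of $D_2$; call its vectors $u,v$. Let ``in'' denote the first arc of $D_1$, and ``out'' the last arc of $D_2$. Besides the relations of $D_1$ and $D_2$ there is a single closing relation, which we label $0$:
\begin{equation}\label{eq:close}
\begin{gathered}
\d\rho_0=u_\inn-\lambda^{-1}u_\out,\qquad \d\rho_0'=v_\inn-\lambda v_\out,\\
\d e_0=\pr{\rho_0'}{u_\inn}+\lambda\pr{v_\out}{\rho_0}.
\end{gathered}
\end{equation}

\subsection{The cord algebra}

\begin{theorem}\label{thm:sum0}
The commutative cord algebra of $K_1\# K_2$ is
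\[
\Sym_B\big((X_1'\otimes X_2)\oplus(X_2'\otimes X_1)\big),\qquad
B=\frac{(C_1\otimes_SC_2)[\lambda^{\pm1}]}{(\lambda-\ell_1\ell_2)(I_1+I_2)},
\]
where all four modules are extended to $B$.
\end{theorem}

\begin{proof}
We describe the homomorphisms from $H_0(\A)$ to a commutative $R$-algebra $F$, at first ignoring the closing relation. The generators $a_{ij}$ with both indices in the same diagram give homomorphisms $C_1\to F$ and $C_2\to F$. The remaining generators occur linearly in the relations. They give bilinear maps
\[
U_1'\times U_2\to F,\qquad U_2'\times U_1\to F,
\]
whose values are prescribed by the pairings of $D_1$ and $D_2$ whenever one argument is $v$ or $u$. By Lemma~\ref{lem:split}, we may fix splittings $U_i=C_iu\oplus X_i$ and $U_i'=C_iv\oplus X_i'$. The two maps then amount to arbitrary bilinear maps on $X_1'\times X_2$ and $X_2'\times X_1$.

Since $u_\inn=\ell_1^{-1}u$ and $u_\out=\ell_2u$, and similarly for $v$, the closing relation says that $\lambda-\ell_1\ell_2$ annihilates every $\pr{v_j}{u}$ and $\pr{v}{u_j}$. By \eqref{eq:ideal}, these elements generate $I_1+I_2$.
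\end{proof}

\subsection{The full DGA}

In this subsection everything is tensored with $\Q$. We begin with a lemma which will remove an error term.

\begin{lemma}\label{lem:H1}
The module $H=H_1(\CC_1\otimes_S\CC_2)$ satisfies $H=(I_1+I_2)H$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal generated by $1-t$ and the $a_{ij}$ in the degree $0$ part of $\CC_1\otimes_S\CC_2$. It suffices to show that $H_{\mathfrak m}=0$.

Set $t=1$ and keep only the linear terms of $\d$. This gives a complex of vector spaces with the generators as a basis, and it has one summand for each diagram. We claim that it is acyclic. When $t=1$ and all generators are set to $0$, both $V_i$ and $V_i'$ become the cellular chain complex of a subdivided interval, so their tensor product is that of a square. By \eqref{eq:diff}, the linear part of $\d e_r$ is the standard cellular approximation to the diagonal over the edge $r$. Thus each summand is the cone of the diagonal map from the interval to the square, with the vertices of the interval cancelled against their images. The claim follows.

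We may therefore choose generators $h_1,\dots,h_p$ of degree $1$ whose linearized differentials form a basis in degree $0$. Then $1-t,\d h_1,\dots,\d h_p$ is a regular system of parameters at $\mathfrak m$. By acyclicity and Nakayama's lemma, the $h_j$ and the boundaries generate the degree $1$ part of the localized DGA. So any $1$-cycle is locally homologous to a combination of the $h_j$. This combination is a cycle in the Koszul complex of a regular sequence, and hence is a boundary.
\end{proof}

We next lift the data of Section~\ref{sec:long} to the chain level. For a long diagram, choose functionals $U\to C$ and $U'\to C$ taking the value $1$ on $u_0$ and $v_0$. Since $V$ and $V'$ are generated in degrees $0$ and $1$, these lift to chain maps $\varphi:V\to\CC$ and $\varphi':V'\to\CC$. The elements $\varphi(u_0)$, $\varphi(u_n)$, $\varphi'(v_0)$, $\varphi'(v_n)$ represent units of $C$, so we may invert them in $\CC$ without changing the homology. We do this from now on, in $\A$ as well. Then $\ell$ lifts to a unit of $\CC$; fix any such lift and call it $\ell$ again. Put
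\[
\X=\ker\varphi,\qquad \X'=\ker\varphi',\qquad
\alpha=\pr{v_0}{\cdot\,}|_{\X},\qquad \alpha'=\pr{\,\cdot}{u_0}|_{\X'}.
\]
The semifree module $\X$ is a complement in $V$ to each of $u_0\CC$ and $u_n\CC$, and $\X\otimes C\cong\overline V$. The corresponding statements hold for $\X'$. By Lemma~\ref{lem:split}, using $v_n,u_n$ in place of $v_0,u_0$ changes $\alpha,\alpha'$ only by units and chain homotopies.

Let $\B=(\CC_1\otimes_S\CC_2)[\lambda^{\pm1}]$ and $\kappa=\lambda-\ell_1\ell_2$, and extend all modules to $\B$. For a semifree $\B$-module $M$ and a chain map $\gamma:M\to\B$, define the Koszul algebra $\K(\gamma)=\Sym_\B(M[1])$, with $\d(x[1])=\gamma(x)-(\d x)[1]$. Multiplying $\gamma$ by a unit, or changing it by a chain homotopy, gives an isomorphic DGA by a change of generators. We regard an element of degree $0$ as a chain map $\B\to\B$.

\begin{theorem}\label{thm:sum}
Over $\Q$, the commutative framed knot DGA of $K_1\# K_2$ is quasi-isomorphic to
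\begin{multline*}
\B[z]\otimes\K(\kappa(1-t))\otimes\bigotimes_{i=1,2}\big(\K(\kappa\alpha_i)\otimes\K(\kappa\alpha_i')\big)\\
\otimes\Sym_\B\big((\X_1'\otimes\X_2)\oplus(\X_2'\otimes\X_1)\big),
\end{multline*}
where $z$ is a cycle of degree $2$ and the tensor products are over $\B$.
\end{theorem}

\begin{proof}
We bring $\A$ into this form by changing its free generators over $\B$. By Lemma~\ref{lem:split} there are $\xi_i\in V_i$ and $\xi_i'\in V_i'$ of degree $1$ with
\begin{align*}
u_\inn&=\ell_1^{-1}u+\d\xi_1, & u_\out&=\ell_2u+\d\xi_2,\\
v_\inn&=\ell_1v+\d\xi_1', & v_\out&=\ell_2^{-1}v+\d\xi_2'.
\end{align*}
Set
\[
\rho=\lambda\ell_1(\rho_0-\xi_1+\lambda^{-1}\xi_2),\qquad
\rho'=-\ell_2(\rho_0'-\xi_1'+\lambda\xi_2').
\]
Then \eqref{eq:close} gives $\d\rho=\kappa u$ and $\d\rho'=\kappa v$.

The vectors $u,\rho$ and bases of $\X_1,\X_2$ form a basis of the module $V$ of the closed diagram, and similarly for $V'$. These changes of basis are defined over $\B$ and preserve the submodules $V_i,V_i'$. Hence $\A$ is freely generated over $\B$ by $e_0$, by
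\[
b=\pr{\rho'}{u},\qquad c=\pr{v}{\rho},\qquad d=\pr{\rho'}{\rho},
\]
and by the pairings of basis vectors in the families
\[
\pr{\rho'}{\X_i},\qquad\pr{\X_i'}{\rho},\qquad\pr{\X_1'}{\X_2},\qquad\pr{\X_2'}{\X_1}.
\]
By the Leibniz rule for the pairing, the first two families generate $\K(\kappa\alpha_i)$ and $\K(\kappa\alpha_i')$, and the last two generate the symmetric algebra. Since $\d c=\kappa(1-t)$, the element $c$ generates $\K(\kappa(1-t))$. It remains to deal with $b,d,e_0$.

Substitute the new bases into the formula \eqref{eq:close} for $\d e_0$. Modulo $\B$, we obtain
\begin{multline*}
\d e_0\equiv(\ell_1\ell_2)^{-1}(c-b)-\ell_2^{-1}\pr{\rho'}{\d\xi_1}+\ell_1^{-1}\pr{\d\xi_2'}{\rho}\\
+\lambda\big(\pr{\d\xi_2'}{\xi_1}-\pr{\xi_2'}{\d\xi_1}\big).
\end{multline*}
Again modulo $\B$, the sum of the terms after the first is $\d\omega$, where
\[
\omega=\ell_2^{-1}\pr{\rho'}{\xi_1}+\ell_1^{-1}\pr{\xi_2'}{\rho}+\lambda\pr{\xi_2'}{\xi_1}.
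\]
Replace $e_0$ by $e=\ell_1\ell_2(e_0-\omega)$. Then $\d e=c-b+\eta$ for some $\eta\in\B$ of degree $1$, and $\eta$ is a cycle because $\d b=\d c$. Since $\d d=\kappa(c-b)$, we have
\[
\d(d-\kappa e)=-\kappa\eta.
\]
By Lemma~\ref{lem:H1} and \eqref{eq:ideal}, we can write $\eta=\sum_j\pr{y_j}{u}\zeta_j+\d\chi$, where each $y_j$ is a degree $0$ vector in $V_1'$ or $V_2'$, each $\zeta_j$ is a $1$-cycle in $\B$, and $\chi\in\B$. Therefore
\[
z=d-\kappa e+\sum_j\pr{y_j}{\rho}\zeta_j+\kappa\chi
\]
is a cycle. Replace the generator $d$ by $z$, and then $b$ by $\d e$. We have now written $\A$ as the tensor product of the DGA in the statement with the free algebra on $e$ and $\d e$. Over $\Q$ the latter factor may be dropped.
\end{proof}

%*********************************************************************
\section{Proofs of the Main Results}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

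Let $D_1$ be the diagram of Proposition~\ref{prop:817}, and let $D_2$ be any long diagram of $K$. By Lemma~\ref{lem:inverse}, replacing $D_1$ by $-D_1$ in Theorem~\ref{thm:sum0} leaves $B$ unchanged and exchanges $X_1$ with $X_1'$. These modules are isomorphic, which proves (1).

For (2), use Lemma~\ref{lem:inverse} to carry the choices of $\varphi,\varphi',\ell$ from $D_1$ to $-D_1$. In Theorem~\ref{thm:sum}, inversion then preserves $\B$ and $\kappa$ and, up to isomorphism, exchanges the factors $\K(\kappa\alpha_1)$ and $\K(\kappa\alpha_1')$. Its only other effect is to exchange $\X_1$ and $\X_1'$ in the last factor. In characteristic $0$, symmetric powers preserve homotopy equivalences, as do tensor products. It thus suffices to show that $\X_1$ and $\X_1'$ are homotopy equivalent over $\CC_1$.

Proposition~\ref{prop:817} gives a homotopy equivalence $\X_1\otimes C_1\to\X_1'\otimes C_1$. Lift its matrices to $\CC_1$. On a generator of degree $1$, the lift commutes with $\d$ up to a combination of degree $0$ generators whose coefficients are boundaries. Adding primitives of these coefficients corrects the lift to a chain map $\X_1\to\X_1'$. The cone of this map is semifree and nonnegatively graded, and it becomes acyclic after tensoring with $C_1=H_0(\CC_1)$. The lowest nonzero homology group of such a module survives this tensor product, so the cone is itself acyclic. An acyclic semifree module is contractible, and (2) follows. \qed

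\subsection{Proof of Theorem~\ref{thm:aug}}
\label{ssec:aug}

Choose braided diagrams $D_1,D_2$, and let $q=|\k|$.

Suppose that $r=1$. Fix a homomorphism $B\to\k$ sending $(\lambda,\mu)$ to $(\lambda_0,\mu_0)$, and let $p_i,p_i'$ be the dimensions of $X_i\otimes\k$ and $X_i'\otimes\k$. By Theorem~\ref{thm:sum0}, it has exactly $q^{p_1'p_2+p_2'p_1}$ extensions to the cord algebra. Inverting $D_1$ exchanges $p_1$ and $p_1'$. These numbers are equal by Lemma~\ref{lem:dual}, since a square matrix and its transpose have the same corank.

Now let $r$ be arbitrary and $\mu_0\neq-1$. We use the noncommutative versions of $C,U,U'$ for a long diagram, with $1-t$ inverted. Then pairing with $v_0$ splits off $u_0$, and pairing with $u_0$ splits off $v_0$. Applying $m_0=m_n$ to $u_n$ and $v_n$ gives $u_n=u_0\ell$ and $v_n=\ell'v_0$ for some $\ell,\ell'\in C$, and pairing these equations gives $\ell'\ell=1$.

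For a representation $\pi$ of $C$ on $\k^r$, we thus obtain a matrix $\ell(\pi)\in GL_r(\k)$ and vector spaces $X\otimes_C\k^r$ and $(\k^r)^*\otimes_CX'$. The derivation of \eqref{eq:conj} did not use commutativity. Applying $\pi$ to it shows that these two spaces have the same dimension, which we call $p(\pi)$.

As in the proof of Theorem~\ref{thm:sum0}, a representation of the cord algebra of $K_1\# K_2$ consists of representations $\pi_1,\pi_2$ of $C_1,C_2$ and two arbitrary bilinear forms, each between vector spaces of dimensions $p(\pi_1)$ and $p(\pi_2)$. Because $\pr{v}{u}=1-t$ is invertible, the closing relation is equivalent to $\ell(\pi_1)\ell(\pi_2)=\lambda_0$. Hence
\[
\Aug_r(K_1\# K_2,\k,\lambda_0,\mu_0)=\sum_{\ell(\pi_1)\ell(\pi_2)=\lambda_0}q^{2p(\pi_1)p(\pi_2)},
\]
where both representations send $\mu$ to $\mu_0$.

The computation in Lemma~\ref{lem:inverse} shows that $a_{ij}\mapsto\pi_1(a_{ji})^T$ gives a bijection between representations for $D_1$ and for $-D_1$. It exchanges the two spaces of dimension $p(\pi_1)$ and transposes $\ell(\pi_1)$. By conjugating representations, we see that the number of $\pi_1$ with given values of $p$ and $\ell$ depends only on $p$ and the conjugacy class of $\ell$. Every matrix is conjugate to its transpose, so inverting $D_1$ does not change the sum. \qed

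%*********************************************************************
\end{document}
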